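\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cd}{\operatorname{cd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Cohomological Separability of Artin Groups of FC Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an Artin group of FC type induces the full profinite topology on each of its standard parabolic subgroups. We deduce that it has separable cohomology, i.e.\ is good in the sense of Serre, whenever its spherical parabolic subgroups do. This establishes cohomological separability for every Artin group of FC type without a parabolic subgroup of type $E_6$, $F_4$ or $H_3$, and reduces the remaining cases to six spherical groups. The main tool is that virtual specialness lifts along branched covers of cube complexes, a result which also confirms a conjecture of Leary and Vankov.
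\end{abstract}

\maketitle

\section{Introduction}

The finite quotients of a group $\G$ are recorded by its profinite completion $\widehat\G$, and a basic problem is to decide which invariants of $\G$ survive the passage to $\widehat\G$. For cohomology, the best possible outcome is that $H^n(\widehat\G,M)\to H^n(\G,M)$ is an isomorphism for every $n$ and every finite module $M$. Serre \cite[I.2.6]{Serre} called such groups \emph{good}. Following \cite{CW}, we shall say that they have \emph{separable cohomology}.

This article concerns the question of which Artin groups have this property. A Coxeter matrix $(m_{st})$ on a finite set $S$ defines the \emph{Artin group}
\[
A=\big\langle \sigma_s \ (s\in S) \;\big|\; \underbrace{\sigma_s\sigma_t\sigma_s\cdots}_{m_{st}}=\underbrace{\sigma_t\sigma_s\sigma_t\cdots}_{m_{st}} \ \ (s\neq t,\ m_{st}<\infty)\big\rangle
\]
and the Coxeter group $W$, obtained by making the generators involutions. A subset $X\subseteq S$ generates \emph{standard parabolic subgroups} $A_X$ and $W_X$, and is \emph{spherical} if $W_X$ is finite. The group $A$ is of \emph{FC type} if $X$ is spherical whenever $m_{st}<\infty$ for all $s,t\in X$. This class was introduced by Charney and Davis \cite{CD1} and contains the spherical and the right-angled Artin groups.

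Cohomological separability is known for right-angled Artin groups \cite{Lorensen}, and for the irreducible spherical groups of types $A$, $B$, $D$ and $I_2$ by a theorem of Marin. The latter was recently applied to profinite rigidity in \cite[Section 2]{GHP}. Jankiewicz and Schreve \cite{JS} obtained it for certain two-dimensional Artin groups through algebraically clean splittings. A group of FC type is an iterated amalgam of spherical ones, but to use this one must extend finite quotients from the factors to the whole group. If all finite labels are even, then parabolic subgroups are retracts and there is no difficulty (compare \cite{BMP,ELM}). Once odd labels occur, deleting generators no longer defines a homomorphism. We overcome this for arbitrary labels.

\begin{theorem}\label{Thm::A}
Let $A$ be an Artin group of FC type.
\begin{enumerate}
\item The group $A$ induces the full profinite topology on $A_Y$ for every $Y\subseteq S$.
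\item If $A_X$ has separable cohomology for every spherical $X\subseteq S$, then so does $A$, and $\cd(\widehat A)=\cd(A)$ is the largest size of a spherical subset.
\item The hypothesis of (2) holds if no subset of $S$ has type $E_6$, $F_4$ or $H_3$.
\end{enumerate}
\end{theorem}

Our deduction of (2) from (1) follows Cohen and Wykowski \cite{CW}, who decided cohomological separability for generalised Baumslag--Solitar groups. They observed that the Mayer--Vietoris sequences of a graph of groups and of its completion can be compared with no assumption of residual finiteness, so that everything depends on the topology induced on the fibres. They then computed this topology by extending finite quotients across one edge at a time. Our proof of (1) has a loosely similar step along a hierarchy of splittings, and we use cohomological separability of the previous stage of an induction to start each extension.

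\begin{example}
Suppose that no three distinct generators have pairwise finite labels, i.e.\ that the presentation graph is triangle-free. Then $A$ has separable cohomology, whatever the labels, and $\widehat A$ is torsion-free of cohomological dimension at most $2$.
\end{example}

We do not decide the exceptional spherical cases. By Theorem~\ref{Thm::A}, all Artin groups of FC type have separable cohomology if and only if the following question has a positive answer.

\begin{question}
Do the Artin groups of types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$ have separable cohomology?
\end{question}

The finite quotients needed for Theorem~\ref{Thm::A} come from a general result on cube complexes. Branched covers are defined in Definition~\ref{Def::Branched}. Roughly, they are quotient maps whose local groups are direct products of finite groups in a coherent way.

\begin{theorem}\label{Thm::B}
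Let $(\wt G,\wt D)\to(G,D)$ be a branched cover of geometric actions on $\mathrm{CAT}(0)$ cube complexes. If the action of $G$ is virtually special, then so is the action of $\wt G$.
\end{theorem}

No hyperbolicity is assumed, in contrast with the combination theorem of Haglund and Wise \cite{HW12}. The closest earlier results known to us are Wise's work on polygons of finite groups \cite{Wise} and that of Leary and Vankov \cite{LV} on generalised Bestvina--Brady groups. The latter authors conjectured virtual specialness for a family of complexes branched at vertices, and proved it in many cases. Their conjecture follows from Corollary~\ref{Cor::Vertex}.

Section~\ref{Sec::Prelim} collects background on cohomological separability, special cube complexes and retractions in Artin groups. Theorem~\ref{Thm::B} is proved in Section~\ref{Sec::Branched}. In Section~\ref{Sec::Coxeter} we attach cube complexes to suitable quotients of $A$ and treat the quotient $W$. In Section~\ref{Sec::General} we build a tower of branched covers over $W$ and prove Theorem~\ref{Thm::A}.

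\section{Preliminaries}\label{Sec::Prelim}

\subsection{Cohomological Separability}
A group $\G$ \emph{induces the full profinite topology} on a subgroup $J$ if every finite-index subgroup of $J$ contains $J\cap H$ for some finite-index normal subgroup $H$ of $\G$. Equivalently, $\widehat J\to\widehat\G$ is injective. Cohomological separability is invariant under commensurability and passes to finite direct products of the groups considered here \cite[Section 3]{GJZ}.

\begin{lemma}[after \cite{CW}]\label{Lem::CW}
Let $\G=\G_1*_{\G_0}\G_2$. If each $\G_i$ has separable cohomology and $\G$ induces the full profinite topology on each $\G_i$, then $\G$ has separable cohomology.
\end{lemma}
\begin{proof}
By \cite[Proposition 3.1]{CW}, the group $\widehat\G$ is the profinite amalgam of the closures $\overline{\G_i}$ of the images of the $\G_i$. Moreover, for any finite module, its Mayer--Vietoris sequence maps to that of $\G$ by the natural maps. Here $\overline{\G_i}=\widehat{\G_i}$, so the five lemma applies.
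\end{proof}

\begin{lemma}[\cite{Serre}]\label{Lem::Serre}
Let $B$ be a finite normal subgroup of a group $E$. If $E/B$ has separable cohomology, then some homomorphism from $E$ to a finite group is injective on $B$.
\end{lemma}
\begin{proof}
The centraliser of $B$ is a central extension of a finite-index subgroup of $E/B$ by $Z(B)$. Its class comes from a finite quotient, so it vanishes on a further finite-index subgroup. A splitting there gives a finite-index subgroup of $E$ which meets $B$ trivially.
\end{proof}

\subsection{Special Cube Complexes}
Let $G$ act \emph{geometrically}, i.e.\ properly and cocompactly, on a $\mathrm{CAT}(0)$ cube complex $D$. We write $\h_e$ for the hyperplane dual to an edge $e$. If $e$ and $f$ share an endpoint, then $\h_e$ meets $\h_f$ exactly when $e=f$ or $e,f$ span a square. A hyperplane is \emph{adjacent} to a convex subcomplex $C$ if it is dual to an edge with exactly one endpoint in $C$. It is then disjoint from $C$.

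Call a subgroup of $G$ \emph{tidy} if none of its elements exchanges the sides of a hyperplane or moves a hyperplane to one crossing it. The action is \emph{virtually special} if a finite-index subgroup acts freely with special quotient \cite{HW08}. In that case $G$ has a tidy normal subgroup of finite index \cite[Proposition 3.10]{HW08}. A subgroup is \emph{convex} if it acts cocompactly on a convex subcomplex. Hyperplane stabilisers are examples.

\begin{theorem}\label{Thm::Special}
Suppose that the action is virtually special, and let $J,J'\leq G$ be convex.
\begin{enumerate}[(a)]
\item The group $J$ has separable cohomology.
\item The group $G$ is residually finite and induces the full profinite topology on $J$.
\item Every double coset $JgJ'$ is closed in the profinite topology on $G$.
\end{enumerate}
\end{theorem}

Part (a) holds because $J$ is itself virtually compact special; see \cite[Section 3]{MZ}. Part (b) follows from canonical completion and retraction \cite[Section 6]{HW08}. Part (c) is \cite[Theorem A.1]{Reyes}; see also \cite{Shepherd}.

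\begin{lemma}\label{Lem::Separate}
Suppose that the action is virtually special. Let each of $C,C'$ be a convex subcomplex or a hyperplane, acted on cocompactly by $J,J'\leq G$ respectively. There is a finite-index normal subgroup $H$ of $G$ such that every $g\in H$ with $C\cap gC'\neq\emptyset$ lies in $JJ'$. In particular, if $C\cap C'=\emptyset$ then $C\cap HC'=\emptyset$.
\end{lemma}
\begin{proof}
By properness and cocompactness, the elements $g\in G$ with $C\cap gC'\neq\emptyset$ form finitely many double cosets $JgJ'$. These are closed, so we may choose $H$ to miss those which do not contain $1$.
\end{proof}

\begin{lemma}\label{Lem::Criterion}
A geometric action of $G$ on $D$ is virtually special provided that:
\begin{enumerate}[(i)]
\item $G$ has a tidy subgroup of finite index;
\item every non-trivial element fixing a vertex survives in a finite quotient; and
\item whenever edges $e,f$ share an endpoint and $\h_e\cap\h_f=\emptyset$, there is a finite-index normal subgroup $M$ with $\h_e\cap M\h_f=\emptyset$.
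\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many orbits of vertices and of pairs $(e,f)$. Hence a single tidy normal subgroup $M$ of finite index meets all vertex stabilisers trivially and serves in (iii) for all pairs. It acts freely. Tidiness makes the hyperplanes of $D/M$ embedded and two-sided, and (iii) excludes self-osculation and inter-osculation.
\end{proof}

\subsection{Retractions in Artin Groups}
Write $g\mapsto\bar g$ for the map $A\to W$ and $P$ for its kernel, and put $P_Y=P\cap A_Y$. By \cite{Lek}, the group $A_Y$ is the Artin group of the restricted matrix.

A \emph{residue} of type $Y$ is a coset $R=wW_Y$. Its stabiliser $L(R)=wW_Yw^{-1}$ is a \emph{parabolic subgroup} of \emph{rank} $|Y|$, and the \emph{walls} of $R$ are those of the reflections in $L(R)$. The \emph{gate projection} $\pi_R\colon W\to R$ sends $u$ to the unique element of $R$ which lies on the same side as $u$ of every wall of $R$. We use the following standard facts; see \cite[Chapter 21]{MPW}.
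\begin{enumerate}[(G1)]
\item If the wall between $u$ and $us$ is a wall of $R$, then $\pi_R(us)=\pi_R(u)y$ for some $y\in Y$. Otherwise $\pi_R(us)=\pi_R(u)$.
\item Let $T$ be a residue of type $Z$. Then $R'=\pi_R(T)$ and $T'=\pi_T(R)$ are residues, of types $Y'\subseteq Y$ and $Z'\subseteq Z$ say, and both have stabiliser $L(R)\cap L(T)$. We have $\pi_R=\pi_R\pi_{T'}$ on $T$. There is a label-preserving bijection $j\colon Z'\to Y'$ with $\pi_R(vz)=\pi_R(v)j(z)$ for $v\in T'$ and $z\in Z'$. If $R$ meets $T$, then $R'=T'=R\cap T$.
\end{enumerate}
In particular, intersecting a parabolic subgroup $L$ with a parabolic subgroup which does not contain it gives a parabolic subgroup of smaller rank.

The following lift of $\pi_R$ is due to Godelle and Paris \cite{GP}; see also \cite{CP,BP,DGM}. For $u\in W$, put $\rho_R(u,\sigma_s)=\sigma_y$ in the first case of (G1) and $\rho_R(u,\sigma_s)=1$ in the second. Extend this to words by the rule
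\begin{equation}\label{Eq::Cocycle}
\rho_R(u,gg')=\rho_R(u,g)\,\rho_R(u\bar g,g').
\end{equation}

\begin{lemma}\label{Lem::Rho}
This defines a map $\rho_R\colon W\times A\to A_Y$, and $\rho_R(u,g)$ has image $\pi_R(u)^{-1}\pi_R(u\bar g)$ in $W$. Moreover:
\begin{enumerate}[(a)]
\item $\rho_{wR}(wu,g)=\rho_R(u,g)$ for all $w\in W$;
\item $\rho_R(u,g)=g$ if $u\in R$ and $g\in A_Y$;
\item $\rho_{R_1}(u,g)=\rho_{R_1}(\pi_R(u),\rho_R(u,g))$ if $L(R_1)\leq L(R)$;
\item if $T=uW_Z$ and $g\in A_Z$, then $\rho_R(u,g)=j(\rho_{T'}(u,g))\in A_{Y'}$, where $j\colon A_{Z'}\to A_{Y'}$ is the isomorphism given by (G2).
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (G2) to a finite residue $T$ of rank two. According as $T'$ has rank $0$, $1$ or $2$, the two sides of the corresponding braid relation are sent to $1$, to the same generator, or to the two sides of a braid relation. Thus $\rho_R$ is well defined. Each remaining identity is compatible with \eqref{Eq::Cocycle} and holds on generators by (G1) and (G2).
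\end{proof}

Consequently $r_R=\rho_R(1,\cdot)$ is a homomorphism $P\to P_Y$, which is a retraction when $R=W_Y$. By \eqref{Eq::Cocycle} and (a), for $a\in A$ and $g\in P$ we have
\begin{equation}\label{Eq::Conj}
r_R(aga^{-1})=c\; r_{\bar a^{-1}R}(g)\;c^{-1},\qquad\text{where } c=\rho_R(1,a)\in A_Y.
\end{equation}

\section{Finite Quotients of Branched Covers}\label{Sec::Branched}

In this section, $\wt G$ acts geometrically on a $\mathrm{CAT}(0)$ cube complex $\wt D$, and $\Pi$ is a normal subgroup. We assume that $D=\wt D/\Pi$ is a $\mathrm{CAT}(0)$ cube complex and that the quotient map $q$ takes every cube isomorphically to a cube. Then $G=\wt G/\Pi$ acts geometrically on $D$, and an element of $\Pi$ which preserves a cube fixes it pointwise. We also write $q$ for the map $\wt G\to G$. The preimage of $H\leq G$ is denoted by $\wt H$, and stabilisers in $\Pi$ are denoted by subscripts.

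\begin{definition}\label{Def::Branched}
We call $(\wt G,\wt D)\to(G,D)$ a \emph{branched cover} if there is a $\wt G$-conjugation-invariant set of non-trivial finite subgroups of $\Pi$, called \emph{blocks}, such that:
\begin{enumerate}[(B1)]
\item for each vertex $v$, the group $\Pi_v$ is the direct product of the blocks fixing $v$;
\item for each edge $e$, the group $\Pi_e$ is generated by the blocks fixing $e$; and
\item each block $B$ meets trivially the subgroup $\Xi_B$ generated by the other blocks which have a fixed vertex in common with $B$.
\end{enumerate}
\end{definition}

For the rest of the section we fix a branched cover and assume that the action of $G$ is virtually special. The preimage of a hyperplane of $D$ is a disjoint union of hyperplanes, since $q$ maps squares to squares.

\begin{lemma}\label{Lem::Components}
Let $Z$ be a connected subcomplex of the barycentric subdivision of $D$, and let $\wt Z$ be a component of $q^{-1}(Z)$. Then $\Pi$ permutes these components transitively, $\wt Z/\Pi_{\wt Z}=Z$, and $q(\Stab_{\wt H}\wt Z)=\Stab_H Z$ for all $H\leq G$. If $Z$ is simply connected, then $\Pi_{\wt Z}$ is generated by the stabilisers of points of $\wt Z$.
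\end{lemma}
\begin{proof}
The first assertions hold because edge paths lift from any starting point. Let $\Pi_0$ be generated by the point stabilisers. Then $\Pi_{\wt Z}/\Pi_0$ acts freely on the connected complex $\wt Z/\Pi_0$ with quotient $Z$, so it is trivial if $Z$ is simply connected.
\end{proof}

We first construct a finite quotient near the fixed set of a block. This is where cohomological separability enters.

\begin{lemma}\label{Lem::Start}
Let $B$ be a block with normaliser $\wt N$ in $\wt G$, and put $\wt C=\Fix(B)$.
\begin{enumerate}[(a)]
\item The subcomplex $C=q(\wt C)$ is convex, and $N=q(\wt N)$ acts on it cocompactly.
\item The subcomplex $\wt C$ is a component of $q^{-1}(C)$, and $\Pi_{\wt C}=\Pi\cap\wt N=B\times\Xi_B$.
\item There is a homomorphism $\chi_0$ from $\wt N$ to a finite group $Q$ which is injective on $B$ and trivial on $\Xi_B$.
\end{enumerate}
\end{lemma}
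\begin{proof}
The fixed set $\wt C$ is a convex subcomplex. There are finitely many $\wt G$-orbits of pairs consisting of a vertex and a subgroup fixing it, so $\wt N$ acts cocompactly on $\wt C$.

Put $\Lambda=\Pi\cap\wt N$. By (B1), we have $\Pi_v\leq\Lambda$ for each vertex $v\in\wt C$. Hence the link of $v$ in $\wt C$ is a full $\Pi_v$-invariant subcomplex of its link in $\wt D$. It follows that $\wt C/\Lambda\to D$ is a local isometry, and therefore an embedding with convex image. This proves (a).

Suppose that $\pi\in\Pi$ takes a vertex $v\in\wt C$ into $\wt C$. By injectivity, $\pi v=\lambda v$ for some $\lambda\in\Lambda$, so $\pi\in\Lambda\Pi_v=\Lambda$. Thus $\wt C$ is a component of $q^{-1}(C)$ with stabiliser $\Lambda$. Lemma~\ref{Lem::Components}, together with (B1) and (B3), gives $\Lambda=B\times\Xi_B$.

Finally, $\Xi_B$ is normal in $\wt N$, and $\wt N/\Xi_B$ is an extension of $N$ by $B$. The convex subgroup $N$ has separable cohomology by Theorem~\ref{Thm::Special}, so Lemma~\ref{Lem::Serre} yields (c).
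\end{proof}

Next, we extend $\chi_0$ across one family of hyperplanes at a time. The hyperplanes are chosen to avoid the fixed sets of the relevant conjugates of $B$. This ensures that the obstruction on each edge group is visible in $G$, where we can remove it by passing to a subgroup of finite index.

\begin{proposition}\label{Prop::Extend}
Let $B$ be a block, and let $\mathcal F$ be a finite set of hyperplanes adjacent to $\Fix(B)$. There are a finite-index normal subgroup $H$ of $G$ and a homomorphism $\chi$ from $\wt H$ to a finite group which is injective on $B$, trivial on $\Xi_B$, and trivial on $\Stab_{\wt H}\h$ for every $\h\in\mathcal F$.
\end{proposition}
\begin{proof}
We keep the notation of Lemma~\ref{Lem::Start}. There are finitely many $N$-orbits of hyperplanes adjacent to $C$. By Lemma~\ref{Lem::Separate}, we may therefore choose a tidy finite-index normal subgroup $H_0$ of $G$ such that $\Stab_{H_0}C\leq N$ and no hyperplane adjacent to $C$ meets $H_0C$.

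Let $\Omega_1,\dots,\Omega_n$ be the $H_0$-orbits of the hyperplanes adjacent to $C$. Give colour $i$ to the members of $\Omega_i$, to their dual edges, and to the preimages of both in $\wt D$. Distinct hyperplanes of the same colour are disjoint. Consider the subcomplex of $D$ formed by the cubes having no edge of colour greater than $i$, and let $C_i$ be its component containing $C$. Let $\wt C_i$ be the component of $q^{-1}(C_i)$ containing $\wt C$. Both are convex, being intersections of combinatorial halfspaces, and we have $\wt C_0=\wt C$ and $\wt C_n=\wt D$.

Call a block \emph{active} if it is conjugate to $B$ by an element of $\wt H_0$. The fixed set of an active block maps into $H_0C$, so
\begin{equation}\label{Eq::Inactive}
\text{every block which fixes a coloured edge is inactive.}
\end{equation}

We shall construct finite-index normal subgroups $H_0\geq H_1\geq\dots\geq H_n$ of $G$ and homomorphisms
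\[
\chi_i\colon\G_i=\Stab_{\wt H_i}\wt C_i\longrightarrow Q
\]
such that $\chi_i$ agrees with $\chi_0$ on $B\times\Xi_B$ and kills every inactive block which fixes a vertex of $\wt C_i$. For $i=0$, the choice of $H_0$ and Lemma~\ref{Lem::Start}(b) give $\G_0\leq\wt N$, and we restrict $\chi_0$.

Suppose that $H_i$ and $\chi_i$ have been constructed. The hyperplanes of $\wt C_{i+1}$ of colour $i+1$ are dual to a tree $T$, of which $\wt C_i$ is a vertex. An edge of $T$ at this vertex is a hyperplane $\wt E$ of $\wt C_{i+1}$. Its stabiliser $\wt J$ in $\wt H_i$ lies in $\G_i$ by tidiness. Now $\wt E$ is a component of the preimage of a hyperplane $E$ of $C_{i+1}$, and $E$ is simply connected. By Lemma~\ref{Lem::Components} and (B2), the group $\Pi\cap\wt J$ is generated by blocks which fix edges dual to $\wt E$. These blocks are inactive by \eqref{Eq::Inactive}, and they fix vertices of $\wt C_i$. Hence $\chi_i|_{\wt J}$ factors through $J=q(\wt J)=\Stab_{H_i}E$.

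The set $E$ is a component of a closed $H_i$-invariant union of midcubes, so $J$ acts cocompactly on $E$ and on its carrier in $C_{i+1}$. Thus $J$ is convex. By Theorem~\ref{Thm::Special}(b), there is a finite-index normal subgroup $H_{i+1}$ of $G$, contained in $H_i$, such that $\chi_i$ is trivial on $\wt J\cap\wt H_{i+1}$. Since $\G_i$ acts cocompactly on $\wt C_i$, there are finitely many $\G_i$-orbits of edges $\wt E$ at this vertex. We may therefore choose one $H_{i+1}$ which serves for them all.

The group $\G_{i+1}$ acts on $T$ without inversions. The vertex $\wt C_i$ has stabiliser $\G_i\cap\wt H_{i+1}$, and $\chi_i$ kills the stabiliser of every edge at this vertex. In the quotient graph of groups, map this vertex group by $\chi_i$, and map all other vertex groups and all stable letters to $1$. This defines $\chi_{i+1}$. An inactive block which fixes a vertex of $\wt C_{i+1}$ also fixes a vertex of $T$. If that vertex is not in the $\G_{i+1}$-orbit of $\wt C_i$, then $\chi_{i+1}$ kills the block by construction. If it is, then the block is conjugate in $\G_{i+1}$ to an inactive block fixing a vertex of $\wt C_i$, and is again killed. This completes the induction.

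We obtain $\chi_n\colon\wt H_n\to Q$, which kills all inactive blocks. Each $\h\in\mathcal F$ is coloured, so $\Pi_\h$ is generated by inactive blocks as above. The restriction of $\chi_n$ to $\Stab_{\wt H_n}\h$ therefore factors through a convex subgroup of $G$. A last application of Theorem~\ref{Thm::Special}(b) gives $H\leq H_n$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::B}]
We verify the conditions of Lemma~\ref{Lem::Criterion} for $\wt G$. The preimage of a tidy subgroup is tidy, which gives (i). For (ii), the residual finiteness of $G$ reduces us to a non-trivial element $x\in\Pi_v$. Its component $x_B$ in some block $B$ fixing $v$ is non-trivial, and Proposition~\ref{Prop::Extend} gives $\chi(x)=\chi(x_B)\neq1$. The core of $\ker\chi$ is then a finite-index normal subgroup which excludes $x$.

For (iii), let $e,f$ be edges at a vertex $v$ with $\h_e\cap\h_f=\emptyset$. If $q(\h_e)$ and $q(\h_f)$ are disjoint, we apply Lemma~\ref{Lem::Separate} in $D$. Otherwise $q(e)$ and $q(f)$ are equal or span a square, so there is $x\in\Pi_v$ with $\h_e\cap x\h_f\neq\emptyset$. Clearly $x\notin\Pi_e\Pi_f$. By (B1), some block $B$ fixes $v$, fixes neither $e$ nor $f$, and has $x_B\neq1$. Both $\h_e$ and $\h_f$ are adjacent to $\Fix(B)$. Proposition~\ref{Prop::Extend} provides $\chi\colon\wt H\to Q$ with $\chi(x)\neq1$ which is trivial on
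\[
\wt J_e=\Stab_{\wt H}\h_e\qquad\text{and}\qquad\wt J_f=\Stab_{\wt H}\h_f .
\]
Let $H'\leq H$ be given by Lemma~\ref{Lem::Separate} for the hyperplanes $q(\h_e),q(\h_f)$ and the subgroups $q(\wt J_e),q(\wt J_f)$. Let $M$ be a finite-index normal subgroup of $\wt G$ contained in $\wt{H'}\cap\ker\chi$.

Suppose that $m\in M$ and $\h_e\cap m\h_f\neq\emptyset$. By the choice of $H'$, we may write $m=a\pi b$ with $a\in\wt J_e$, $\pi\in\Pi$ and $b\in\wt J_f$. Then $\h_e\cap\pi\h_f$ and $\h_e\cap x\h_f$ are both components of the preimage of the connected set $q(\h_e)\cap q(\h_f)$. By Lemma~\ref{Lem::Components}, some $\pi_1\in\Pi$ takes the second to the first. Distinct hyperplanes with the same image are disjoint, so $\pi_1\h_e=\h_e$ and $\pi_1x\h_f=\pi\h_f$. Hence $\pi\in\Pi_{\h_e}x\Pi_{\h_f}$, and so $m\in\wt J_ex\wt J_f$. This gives $\chi(m)=\chi(x)\neq1$, a contradiction.
\end{proof}

\begin{corollary}\label{Cor::Vertex}
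Let $\wt G$, $\Pi$ and $D$ be as in the first paragraph of this section, with the action of $G$ virtually special. If $\Pi$ acts freely away from the vertices of $\wt D$, then the action of $\wt G$ is virtually special.
\end{corollary}
\begin{proof}
Take the non-trivial vertex stabilisers in $\Pi$ as blocks. Each fixes a single vertex, so (B1)--(B3) hold.
\end{proof}

Leary and Vankov \cite{LV} consider the generalised Bestvina--Brady group $G_L^M(\Sigma)$ of a finite regular cover $M$ of a finite flag complex $L$ and a set $\Sigma\subseteq\Z$ of period $n$. They conjecture that its cocompactly cubulated extension $G_L^M(\Sigma)\rtimes n\Z$ is virtually special. The cube complex in question is a regular cover, branched only at vertices, of the universal cover of the Salvetti complex of $L$. The group acting downstairs has index $n$ in the right-angled Artin group of $L$. Thus Corollary~\ref{Cor::Vertex} proves their conjecture.

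\section{The Coxeter Case}\label{Sec::Coxeter}

From now on, $A$ is of FC type. We call a normal subgroup $\N$ of $A$ \emph{admissible} if:
\begin{itemize}
\item $\N$ is the normal closure of finite-index subgroups of the groups $P_X$, one for each spherical $X$; and
\item $r_R(\N)\leq\N$ for every residue $R$.
\end{itemize}
For example, $P$ is admissible. Given such an $\N$, put $G=A/\N$ and let $G_Y$ be the image of $A_Y$. Define a cube complex $D(G)$ as follows. Its vertices are the cosets $gG_X$ with $X$ spherical. For each vertex $gG_X$ and each spherical $X'\supseteq X$, there is a cube with vertices $gG_{X''}$, where $X\subseteq X''\subseteq X'$. This is the construction of Charney and Davis \cite{CD1}, and the link computation below follows theirs.

\begin{lemma}\label{Lem::Complex}
The complex $D(G)$ is $\mathrm{CAT}(0)$, the group $G$ acts on it geometrically, and $G_Y$ is convex for every $Y\subseteq S$.
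\end{lemma}
\begin{proof}
We first show that, for all $X,Y,Z\subseteq S$,
\begin{equation}\label{Eq::Cosets}
G_X\cap G_YG_Z=G_{X\cap Y}\,G_{X\cap Z}.
\end{equation}
Suppose that $g_1g_2=gn$ with $g_1\in A_Y$, $g_2\in A_Z$, $g\in A_X$ and $n\in\N$. Applying $\rho=\rho_{W_X}$ gives
\[
\rho(1,g_1)\,\rho(\bar g_1,g_2)=g\;r_{W_X}(n)\in g\N .
\]
The residues $W_Y$ and $\bar g_1W_Z=\bar gW_Z$ both meet $W_X$. By (G2) and Lemma~\ref{Lem::Rho}(d), the two factors on the left lie in $A_{X\cap Y}$ and $A_{X\cap Z}$. This proves \eqref{Eq::Cosets}, the other inclusion being clear.

Taking $Z=\emptyset$ gives $G_X\cap G_Y=G_{X\cap Y}$. Next, consider three pairwise intersecting cosets of subgroups of this form. After translation they are $G_X$, $G_Y$ and $gG_Z$, where $g\in G_X\cap G_YG_Z$. By \eqref{Eq::Cosets}, the coset $gG_Z$ meets $G_{X\cap Y}$. By induction, any finite family of pairwise intersecting such cosets has a common point.

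The group $G$ is the direct limit of the finite groups $G_X$ with $X$ spherical, and $D(G)$ is the associated development over a cone. Hence the action is geometric and $D(G)$ is simply connected \cite[II.12]{BH}. The link of the vertex $G_X$ is the join of two complexes. The first is the link of $X$ in the simplicial complex of spherical subsets, which is flag because $A$ is of FC type. The second is the nerve of the cosets $gG_{X\setminus\{x\}}$ with $g\in G_X$ and $x\in X$, which is flag by the previous paragraph. Thus $D(G)$ is $\mathrm{CAT}(0)$.

Finally, the vertices $gG_X$ with $g\in G_Y$ and $X\subseteq Y$ span a connected subcomplex on which $G_Y$ acts cocompactly. Its links are full subcomplexes of the links just described, so it is convex.
\end{proof}

Haglund and Wise \cite{HW10} proved that Coxeter groups act virtually specially on their Niblo--Reeves complexes. We need the corresponding statement for $D(W)$, for which we give a direct argument.

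\begin{lemma}\label{Lem::Closed}
For all $Y,Z\subseteq S$, the set $W_YW_Z$ is closed in the profinite topology on $W$.
\end{lemma}
\begin{proof}
Let $V$ be the standard real representation of $W$, with basis $(\alpha_s)$ and form $(\alpha_s,\alpha_t)=-2\cos(\pi/m_{st})$. Let $V_Y$ be the span of the $\alpha_y$ with $y\in Y$. Define a linear form $\varepsilon$ by $\varepsilon(\alpha_s)=0$ for $s\in Z$ and $\varepsilon(\alpha_s)=1$ otherwise, and put $f_\alpha(v)=(\alpha,v)+\varepsilon(\alpha)$. The formula
\[
s\cdot v=v-f_{\alpha_s}(v)\,\alpha_s
\]
defines an affine action of $W$. Indeed, each generator acts as an involution, and $s,t$ have a common fixed point whenever $m_{st}<\infty$. One checks that $f_\alpha(s\cdot v)=f_{s\alpha}(v)$.

We claim that $w\in W_YW_Z$ if and only if $w\cdot0\in V_Y$. One direction holds because $W_Z$ fixes $0$ and $W_Y$ preserves $V_Y$. For the other, we may assume that $w$ is the shortest element of $wW_Z$. Given a reduced expression $w=s_1\cdots s_l$, we have
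\[
w\cdot0=-\sum_{i=1}^l\varepsilon(\beta_i)\,\alpha_{s_i},\qquad\text{where }\beta_i=s_l\cdots s_{i+1}\alpha_{s_i}.
\]
The $\beta_i$ are the positive roots which $w$ makes negative. By minimality none lies in $V_Z$, so $\varepsilon(\beta_i)>0$ for all $i$. Hence $w\cdot0\in V_Y$ forces every $s_i$ to lie in $Y$, which proves the claim.

The action is defined over the ring $\mathcal O$ generated by the numbers $2\cos(\pi/m_{st})$, which is a finitely generated abelian group. If $w\notin W_YW_Z$, then some coordinate of $w\cdot0$ outside $Y$ is non-zero modulo a positive integer $d$. The action on the finite set $(\mathcal O/d\mathcal O)^S$ separates $w$ from $W_YW_Z$.
\end{proof}

\begin{proposition}\label{Prop::Base}
The action of $W$ on $D(W)$ is virtually special.
\end{proposition}
\begin{proof}
Give the edge from $wW_X$ to $wW_{X\cup\{s\}}$ the type $s$, and orient it towards the larger coset. Types and orientations are preserved by $W$ and by parallelism, and the two directions of a square have different types. Hence $W$ is tidy. It is residually finite by Lemma~\ref{Lem::Closed} with $Y=Z=\emptyset$.

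Put $\lk(s)=\{t\neq s: m_{st}<\infty\}$. The edges of type $s$ are indexed by the vertices $wW_X$ with $X\subseteq\lk(s)$, so the hyperplanes of type $s$ correspond to the cosets of $W_{\lk(s)}$. Hyperplanes of types $s,t$ never meet if $m_{st}=\infty$. Otherwise, those corresponding to $aW_{\lk(s)}$ and $bW_{\lk(t)}$ meet exactly when $a^{-1}b\in W_{\lk(s)}W_{\lk(t)}$. Lemma~\ref{Lem::Closed} now gives condition (iii) of Lemma~\ref{Lem::Criterion}.
\end{proof}

\section{The General Case}\label{Sec::General}

Fix a finite group $Q$. For any group $\G$, let $V(\G)$ be the intersection of the kernels of all homomorphisms $\G\to Q$. This subgroup has finite index if $\G$ is finitely generated, and every homomorphism $\G\to\G'$ takes $V(\G)$ into $V(\G')$. In particular, $V(\G)\cap\G_1=V(\G_1)$ for any retract $\G_1$ of $\G$.

We shall interpolate between $W$ and a quotient of $A$ whose spherical parabolic subgroups are the groups $A_X/V(P_X)$. For a residue $R$ of type $Y$, put $U_R=r_R^{-1}(V(P_Y))$.

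\begin{lemma}\label{Lem::U}
The subgroup $U_R$ depends only on $L=L(R)$. Denoting it by $U_L$, we have
\[
aU_La^{-1}=U_{\bar aL\bar a^{-1}}\qquad\text{and}\qquad U_L\cap P_Z=U_{L\cap W_Z}\cap P_Z
\]
for all $a\in A$ and $Z\subseteq S$.
\end{lemma}
\begin{proof}
If $L(R)=L(T)$, then parts (b)--(d) of Lemma~\ref{Lem::Rho} give $r_R=j\circ r_T$ for a relabelling isomorphism $j$, so $U_R=U_T$. The first formula follows from \eqref{Eq::Conj}, as $V(P_Y)$ is normal in $A_Y$. For the second, apply Lemma~\ref{Lem::Rho}(d) with $T=W_Z$. For $g\in P_Z$ it gives $r_R(g)=j(r_{T'}(g))\in P_{Y'}$, where $L(T')=L\cap W_Z$. Since $P_{Y'}$ is a retract of $P_Y$, this element lies in $V(P_Y)$ if and only if $r_{T'}(g)\in V(P_{Z'})$.
\end{proof}

For $k\geq0$, let $U^k$ be the intersection of the $U_L$ over all parabolic subgroups $L$ of rank at most $k$. It is normal in $A$, and $U^0=P$. For spherical $X$, put $N_X^k=U^k\cap A_X$. This group contains $V(P_X)$, and equals it when $k\geq|X|$. For $Y\subseteq S$, let $\N_Y^k$ be the normal closure in $A_Y$ of the $N_X^k$ with $X\subseteq Y$ spherical. Finally, write
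\[
\N^k=\N^k_S\qquad\text{and}\qquad G^k=A/\N^k .
\]
Then $G^0=W$. Since $\N^k\leq U^k$, we have $G^k_X=A_X/N^k_X$ for every spherical $X$.

\begin{lemma}\label{Lem::Admissible}
For every residue $R$ of type $Y$, we have $r_R(U^k)\leq U^k$ and $r_R(\N^k)\leq\N_Y^k$. Hence $\N^k$ is admissible and $G_Y^k=A_Y/\N_Y^k$.
\end{lemma}
\begin{proof}
Let $g\in U^k$. As $r_R(g)\in P_Y$, Lemma~\ref{Lem::U} reduces the first claim to showing that $r_R(g)\in U_{R_0}$ for each residue $R_0\subseteq W_Y$ of rank at most $k$. Put $t=\pi_R(1)$. Parts (a) and (c) of Lemma~\ref{Lem::Rho} give $r_{R_0}(r_R(g))=r_{tR_0}(g)$, and $g\in U_{tR_0}$. The first claim follows.

If $g\in N_X^k$, then Lemma~\ref{Lem::Rho}(d) places $r_R(g)$ in $A_{Y'}$ for some spherical $Y'\subseteq Y$. So $r_R(g)\in N^k_{Y'}$. This holds for all residues of type $Y$, so \eqref{Eq::Conj} gives the second claim. Finally, any $g\in\N^k\cap A_Y$ satisfies $g=r_{W_Y}(g)\in\N_Y^k$.
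\end{proof}

The blocks in the next proposition are analogous to groups of Brunnian braids. They consist of elements which die under all retractions of smaller rank.

\begin{proposition}\label{Prop::Tower}
For each $k\geq1$, the natural map $(G^k,D(G^k))\to(G^{k-1},D(G^{k-1}))$ is a branched cover.
\end{proposition}
\begin{proof}
Let $\Pi=\N^{k-1}/\N^k$. Both complexes are $\mathrm{CAT}(0)$ by Lemmas~\ref{Lem::Complex} and~\ref{Lem::Admissible}. By construction $D(G^{k-1})=D(G^k)/\Pi$, with cubes mapping isomorphically to cubes. The stabiliser in $\Pi$ of the vertex $G_X^k$ is $\Pi_X=N_X^{k-1}/N_X^k$.

For each parabolic subgroup $L$ of rank $k$, there is a natural homomorphism $p_L\colon\Pi\to P/U_L$. By Lemma~\ref{Lem::U}, it is trivial on $\Pi_X$ unless $L\leq W_X$, because otherwise $L\cap W_X$ has rank less than $k$. By the definition of $N^k_X$, the maps $p_L$ with $L\leq W_X$ are therefore jointly injective on $\Pi_X$. For such an $L$, let $B_L^X$ be the subgroup of $\Pi_X$ on which $p_{L'}$ vanishes for all $L'\neq L$. Conjugation by $G_X^k$ permutes these subgroups according to its action on the $L$. We claim that
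\begin{equation}\label{Eq::Product}
\Pi_X=\prod_{L\leq W_X}B_L^X,\qquad\text{and}\qquad B^X_{W_Z}=\Pi_Z\ \text{ for } Z\subseteq X,\ |Z|=k.
\end{equation}
The inclusion $\Pi_Z\leq B^X_{W_Z}$ has just been shown. Given $g\in N_X^{k-1}$, the element $b=r_{W_Z}(g)$ lies in $N_Z^{k-1}$ by Lemma~\ref{Lem::Admissible}. It satisfies $r_{W_Z}(b)=r_{W_Z}(g)$, so $b$ and $g$ have the same image under $p_{W_Z}$. Hence $p_{W_Z}(\Pi_Z)=p_{W_Z}(\Pi_X)$. Every $L\leq W_X$ of rank $k$ is conjugate in $W_X$ to some such $W_Z$, so joint injectivity gives both parts of \eqref{Eq::Product}. In particular, $B_L^X=B_L^{X'}$ whenever $L\leq W_X$ and $X\subseteq X'$.

Define the blocks to be the non-trivial conjugates of the groups $\Pi_Z$, where $Z$ is spherical of size $k$. Translating \eqref{Eq::Product}, we express each vertex stabiliser in $\Pi$ as a direct product of blocks, which we call the \emph{factors} at that vertex. Every block is a factor at some vertex. The stabiliser of an edge equals that of its smaller endpoint. A factor at the smaller endpoint is a factor at the larger one, and a factor at the larger endpoint which fixes the edge is a factor at the smaller one. Since the fixed set of a block is a connected subcomplex, the block is a factor at every vertex which it fixes. This proves (B1) and (B2).

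For each block $B$ there is exactly one $L$ such that $p_L$ is non-trivial on $B$, and this $p_L$ is injective on $B$. Distinct factors at a vertex correspond to distinct subgroups $L$. Hence $p_L$ kills $\Xi_B$, which proves (B3).
\end{proof}

\begin{corollary}\label{Cor::Special}
For every $k$, the action of $G^k$ on $D(G^k)$ is virtually special.
\end{corollary}
\begin{proof}
This follows by induction from Proposition~\ref{Prop::Base}, Proposition~\ref{Prop::Tower} and Theorem~\ref{Thm::B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm::A}]
For (1), let $\varphi\colon A_Y\to Q$ be a homomorphism to a finite group. Carry out the construction above with this group $Q$ and with $k=|S|$. For spherical $X\subseteq Y$, the group $N_X^k=V(P_X)$ lies in $\ker\varphi$. By Lemma~\ref{Lem::Admissible}, the map $\varphi$ therefore factors through $G_Y^k$. This subgroup of $G^k$ is convex by Lemma~\ref{Lem::Complex}. By Corollary~\ref{Cor::Special} and Theorem~\ref{Thm::Special}(b), there is a finite-index normal subgroup of $G^k$ whose intersection with $G_Y^k$ is killed by $\varphi$. Its preimage $H$ in $A$ satisfies $H\cap A_Y\leq\ker\varphi$, as required.

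For (2), we argue by induction on $|S|$. If $S$ is spherical, then $A$ has separable cohomology by hypothesis. Otherwise there are $s,t\in S$ with $m_{st}=\infty$, and
\[
A=A_{S\setminus\{s\}}*_{A_{S\setminus\{s,t\}}}A_{S\setminus\{t\}} .
\]
The three fibres are of FC type and have separable cohomology by induction. By (1), the group $A$ induces the full profinite topology on each of them. Lemma~\ref{Lem::CW} shows that $A$ has separable cohomology.

Let $X$ be a spherical subset of largest size $d$. Then $\cd(A)=d$ by \cite{CD1,CD2}, so $\cd(\widehat A)\leq d$. The group $P_X$ is the fundamental group of the aspherical complement of an essential hyperplane arrangement in $\mathbb C^d$ \cite{Deligne}, so $H^d(P_X,\mathbb F_2)\neq0$ \cite{Brieskorn}. As $P_X$ has separable cohomology and $\widehat{P_X}$ embeds in $\widehat A$ by (1), we obtain $\cd(\widehat A)\geq d$.

For (3), note that the diagrams $E_7$ and $E_8$ contain $E_6$, and that $H_4$ contains $H_3$. So every spherical $A_X$ is a direct product of Artin groups of types $A$, $B$, $D$ and $I_2$. These have separable cohomology by Marin's theorem, as recorded in \cite[Section 2]{GHP}, and hence so does their product.
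\end{proof}

\begin{thebibliography}{99}
\bibitem{BMP} R. Blasco-Garc\'ia, C. Mart\'inez-P\'erez and L. Paris, \emph{Poly-freeness of even Artin groups of FC type}, Groups Geom. Dyn. 13 (2019).
\bibitem{BP} M. Blufstein and L. Paris, \emph{Parabolic subgroups inside parabolic subgroups of Artin groups}, Proc. Amer. Math. Soc. 151 (2023).
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{Brieskorn} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp. 401, 1971/72.
\bibitem{CD1} R. Charney and M. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. 8 (1995).
\bibitem{CD2} R. Charney and M. Davis, \emph{Finite $K(\pi,1)$s for Artin groups}, in Prospects in Topology, Ann. of Math. Stud. 138, 1995.
\bibitem{CP} R. Charney and L. Paris, \emph{Convexity of parabolic subgroups in Artin groups}, Bull. Lond. Math. Soc. 46 (2014).
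\bibitem{CW} W. D. Cohen and J. Wykowski, \emph{Cohomological separability of Baumslag--Solitar groups and their generalisations}, arXiv preprint, 2024.
\bibitem{Deligne} P. Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. 17 (1972).
\bibitem{DGM} F. Digne, E. Godelle and J. Michel, \emph{Retraction to a parabolic subgroup and applications}, arXiv:2407.07459.
\bibitem{ELM} M. Escart\'in Ferrer, G. Leoni and C. Mart\'inez P\'erez, \emph{Cohomology rings and $p$-local behavior of even Artin groups}, arXiv:2606.30558.
\bibitem{GHP} F. Gavazzi, I. Haladjian and L. Paris, \emph{Smallest quotients and profinite rigidity of irreducible spherical type Artin groups}, arXiv:2609.25940.
\bibitem{GP} E. Godelle and L. Paris, \emph{$K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups}, Math. Z. 272 (2012).
\bibitem{GJZ} F. Grunewald, A. Jaikin-Zapirain and P. Zalesskii, \emph{Cohomological goodness and the profinite completion of Bianchi groups}, Duke Math. J. 144 (2008).
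\bibitem{HW08} F. Haglund and D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).
\bibitem{HW10} F. Haglund and D. Wise, \emph{Coxeter groups are virtually special}, Adv. Math. 224 (2010).
\bibitem{HW12} F. Haglund and D. Wise, \emph{A combination theorem for special cube complexes}, Ann. of Math. 176 (2012).
\bibitem{JS} K. Jankiewicz and K. Schreve, \emph{Profinite properties of algebraically clean graphs of free groups}, arXiv preprint, 2023.
\bibitem{LV} I. Leary and V. Vankov, \emph{On the virtual and residual properties of a generalization of Bestvina--Brady groups}, Math. Z. (2023).
\bibitem{Lek} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, PhD thesis, Nijmegen, 1983.
\bibitem{Lorensen} K. Lorensen, \emph{Groups with the same cohomology as their profinite completions}, J. Algebra 320 (2008).
\bibitem{MZ} A. Minasyan and P. Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. 91 (2016).
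\bibitem{MPW} B. M\"uhlherr, H. Petersson and R. Weiss, \emph{Descent in Buildings}, Ann. of Math. Stud. 190, 2015.
\bibitem{Reyes} E. Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. 27 (2023).
\bibitem{Serre} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.
\bibitem{Shepherd} S. Shepherd, \emph{Imitator homomorphisms for special cube complexes}, arXiv:2107.10925.
\bibitem{Wise} D. Wise, \emph{The residual finiteness of negatively curved polygons of finite groups}, Invent. Math. 149 (2002).
\end{thebibliography}

\end{document}
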